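\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{A short proof of adaptive asymptotic efficiency\\
in heteroscedastic nonparametric regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
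Galtchouk and Pergamenshchikov, 2008, showed that a model selection procedure
attains the Pinsker constant in a regression model whose noise variance depends on the
design point and on the unknown function. We give a short self-contained proof,
including the oracle inequality. The lower bound follows from one integration by parts
against a modulated stationary gaussian prior, and the upper bound from two second
moment estimates.
\end{abstract}

\section{Introduction}\label{sec:I}

Suppose that a periodic function $S$ is to be recovered from the observations
\begin{equation}\label{model}
y_i=S(x_i)+\sigma_i(S)\,\xi_i\,,\qquad x_i=i/n\,,\quad 1\le i\le n\,.
\end{equation}
The errors $\xi_i$ are independent, with mean $0$ and variance $1$. Their laws, the
smoothness of $S$ and the scales $\sigma_i(S)$ are all unknown. A typical example is
\begin{equation}\label{example}
\sigma_i^2(S)=c_0+c_1x_i+c_2S^2(x_i)\,.
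\end{equation}

The exact asymptotics of the minimax quadratic risk on a Sobolev ball was found by
Pinsker, 1980, for gaussian white noise, and by Nussbaum, 1985, for regression with
constant variance. Efromovich, Pinsker, 1996, treated variances depending on the design
point. Galtchouk, Pergamenshchikov, 2008, cited below as [GP], covered scales such as
\eqref{example} and proved that an adaptive procedure is efficient, uniformly over a
family of noise laws.

The simplest proof of this result known to us is that of [GP], which is retained in the
journal version (Galtchouk, Pergamenshchikov, 2009b). Its upper bound rests on an oracle
inequality from a separate paper (Galtchouk, Pergamenshchikov, 2009a). Its lower bound
divides $[0,1]$ into short blocks, each with its own smoothed Fourier basis. The prior
variances and the block length are then optimized, and the prior is shown to leave the
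Sobolev ball with probability smaller than any power of $1/n$.

Our aim is to prove the same result without this construction. For the lower bound we
make three changes.
\begin{enumerate}
\item The prior is a single stationary gaussian trigonometric polynomial, multiplied by
a smooth minorant of the noise level. There are no blocks and nothing to optimize.
\item The van Trees inequality is applied to the value $S(x)$, in the direction of the
Pinsker kernel centered at $x$. The information in the means and in the prior adds up
to the required amount. The information in the variances is negligible, because the
kernel has a small $\mathcal L_1$ norm.
\item The Sobolev constraint is imposed by a cutoff inside the integration by parts.
Then no tail estimates are needed, and the Chebyshev inequality suffices.
\end{enumerate}
For the upper bound we compare both the loss and the cost function with one
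deterministic quantity, using only that the weights are monotone.

Several ingredients are borrowed. The variances of our prior are those of Pinsker, 1980,
and [GP] already scales the prior by the noise level, block by block. The use of the van
Trees inequality for minimax bounds follows Gill, Levit, 1995, and, for ellipsoids,
Belitser, Levit, 1995. Versions with an auxiliary weight function, of which our cutoff is
an instance, are given by Bobrovsky, Mayer-Wolf, Zakai, 1987, and by Young, 2026. The
oracle inequality follows the usual analysis of unbiased risk estimation (Li, 1986;
Andrews, 1991; Kneip, 1994; Cavalier, Golubev, Picard, Tsybakov, 2002), and moment bounds
close to ours appear in Galtchouk, Pergamenshchikov, 2009a. Our main contribution is the
combination of the three changes above.

Sections~\ref{sec:Ad} and~\ref{sec:Co} recall the procedure and the conditions, and
Section~\ref{sec:Ma} states the results. Sections~\ref{sec:Up} and~\ref{sec:Lo} give the
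steps leading to the two bounds, and Section~\ref{sec:Cn} comments on them. The proofs are
completed in Section~\ref{sec:Pr} and the Appendix.

\section{Adaptive procedure}\label{sec:Ad}

As in [GP], $n\ge3$ is odd. Let $\|\cdot\|$, $|\cdot|_1$ and $\|\cdot\|_\infty$ be the
$\mathcal L_2$, $\mathcal L_1$ and uniform norms on $[0,1]$, and put
$(f,h)_n=n^{-1}\sum_i f(x_i)h(x_i)$ and $\|f\|_n^2=(f,f)_n$. For vectors, $|\cdot|$ is
the euclidean norm, and products are taken coordinatewise. The first $n$ of the functions
$$
\phi_1=1\,,\qquad \phi_{2m}(x)=\sqrt2\cos 2\pi mx\,,\qquad
\phi_{2m+1}(x)=\sqrt2\sin 2\pi mx
$$
are orthonormal for $(\cdot,\cdot)_n$. With $Y=(y_1,\dots,y_n)$ and $\sigma_i=\sigma_i(S)$,
we write
$$
\wh\theta_j=(Y,\phi_j)_n=\theta_j+\eta_j\,,\qquad \theta_j=(S,\phi_j)_n\,,\qquad
\eta_j=\frac1n\sum_{i=1}^n\sigma_i\xi_i\phi_j(x_i)\,.
$$
Each $\lambda\in[0,1]^n$ defines an estimator
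$\wh S_\lambda=\sum_{j\le n}\lambda_j\wh\theta_j\phi_j$.

Call a positive sequence \emph{slow} if it is $o(n^\nu)$ for every $\nu>0$. Fix a constant
$\overline\omega\ge0$ and sequences $k^*\ge1$ and $0<\ve\le1$ such that $k^*\to\infty$,
$k^*=o(\ln n)$, $\ve\to0$ and $1/\ve$ is slow. The family $\Lambda$ consists of the weights
\begin{equation}\label{weights}
\lambda_j=\begin{cases}1\,,& j\le[\ve\omega]\,,\\
\bigl(1-(j/\omega)^\beta\bigr)_+\,,& j>[\ve\omega]\,,\end{cases}
\qquad \omega=\overline\omega+(A_\beta\,t\,n)^{\frac1{2\beta+1}}\,,
\end{equation}
where $[\cdot]$ is the integer part, $A_\beta=(\beta+1)(2\beta+1)/(\beta\pi^{2\beta})$,
$\beta$ runs over the integers in $[1,k^*]$, and $t\in\{\ve,2\ve,\dots,[\ve^{-2}]\ve\}$.
These weights are nonincreasing in $j$, and their number $\#\Lambda$ is slow.

Put $l_n=[n^{1/3}+1]$ and $\wh\varsigma_n=\sum_{l_n<j\le n}\wh\theta_j^2$. After
collecting terms, the cost function of [GP] reads
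\begin{equation}\label{cost}
J_n(\lambda)=\sum_{j=1}^n(\lambda_j^2-2\lambda_j)\,\wh\theta_j^2
+\frac{\wh\varsigma_n}{n}\sum_{j=1}^n(2\lambda_j+\rho\lambda_j^2)\,,
\end{equation}
where $\rho=1/(3+L_n)$ for a slow sequence $L_n\to\infty$. The adaptive estimator is
$\wh S_*=\wh S_{\wh\lambda}$, where $\wh\lambda$ minimizes $J_n$ over $\Lambda$.

\section{Conditions}\label{sec:Co}

For an integer $k\ge1$ and $r>0$, let $W^k_r$ be the set of $1$-periodic, $k$ times
differentiable functions with
$$
\|S\|_{(k)}^2:=\sum_{\nu=0}^k\|S^{(\nu)}\|^2\le r\,.
$$
The scales have the form $\sigma_i(S)=g(x_i,S)$, where $g\ge0$ is square integrable in
$x$. We put $\varsigma(S)=\int_0^1g^2(x,S)\rd x$ and $g_0=g(\cdot,0)$. The four
conditions of [GP] are the following.

\begin{itemize}
\item[$\bH_1)$] Uniformly on $W^k_r$ one has $n^{-1}\sum_ig^2(x_i,S)\to\varsigma(S)$.
The functional $\varsigma$ is bounded on $W^k_r$, and $g^2\ge g_*>0$ on
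$[0,1]\times W^k_r$.
\item[$\bH_2)$] For each $x$, the map $g^2(x,\cdot)$ has a Fr\'echet derivative
$\bL_{x,S}$ at every $S\in\mathcal C[0,1]$.
\item[$\bH_3)$] There is a constant $C^*$ such that, for all $x$ and all
$S,f\in\mathcal C[0,1]$,
$$
|\bL_{x,S}(f)|\le C^*\bigl(|S(x)f(x)|+|f|_1+\|S\|\,\|f\|\bigr)\,.
$$
\item[$\bH_4)$] The function $g_0$ is continuous, and $g(\cdot,S)\to g_0$ uniformly as
$\|S\|_\infty\to0$.
\end{itemize}

\begin{remark}\label{Re.bounded}
Conditions $\bH_2)$--$\bH_4)$ imply that the scales are bounded:
\begin{equation}\label{bounded}
\sigma_*:=\sup_{n}\,\max_{i\le n}\,\sup_{S\in W^k_r}\sigma_i^2(S)<\infty\,.
\end{equation}
Indeed, the mean value theorem for $t\mapsto g^2(x,tS)$ gives
$g^2(x,S)\le g_0^2(x)+C^*(\|S\|_\infty+2\|S\|^2_\infty)$, and
$\|S\|_\infty\le\|S\|+\|S'\|\le\sqrt{2r}$ on $W^k_r$.
\end{remark}

\section{Main results}\label{sec:Ma}

Let $l_n^*\ge3$ be slow. Let $\cP_n$ be the set of laws under which the $\xi_i$ are
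independent, with $\E\xi_i=0$, $\E\xi_i^2=1$ and $\E\xi_i^4\le l_n^*$. It contains the
standard gaussian law. The two risks are
$$
\cR_n(\wh S,S)=\sup_{p\in\cP_n}\E_{S,p}\|\wh S-S\|_n^2\,,\qquad
\cT_n(\wh S,S)=\sup_{p\in\cP_n}\E_{S,p}\|\wh S-S\|^2\,.
$$
An estimator $f$ given only at the design points is extended to the step function $Tf$
equal to $f(x_i)$ on $(x_{i-1},x_i]$. Our results hold both for $\wh S_*$ and for
$T\wh S_*$.

We begin with the oracle inequality. Put
$$
s=\frac1n\sum_{i=1}^n\sigma_i^2\,,\qquad
R(\lambda)=|(1-\lambda)\theta|^2+\frac sn\,|\lambda|^2\,.
$$

\begin{theorem}\label{Th.oracle}
Let $S\in W^k_r$ and $0<g_*\le\sigma_i^2\le\sigma_*$ for all $i$. For any finite set
$\Lambda$ of nonincreasing vectors in $[0,1]^n$ and any $0\le\rho\le1$,
\begin{equation}\label{oracle}
\sqrt{\cR_n(\wh S_*,S)}\le\sqrt{(1+\rho)\min_{\lambda\in\Lambda}R(\lambda)}
+C\sqrt{\frac{l_n^*\,\#\Lambda}{n}}\,,
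\end{equation}
where $C$ depends only on $r$, $g_*$ and $\sigma_*$.
\end{theorem}

The Pinsker constant is $\gamma_k(S)=\Gamma(r,\varsigma(S))$, where
$$
\Gamma(r,\varsigma)=\bigl((2k+1)r\bigr)^{\frac1{2k+1}}
\Bigl(\frac{k\,\varsigma}{\pi(k+1)}\Bigr)^{\frac{2k}{2k+1}}\,.
$$
It will enter both bounds through the identity
\begin{equation}\label{pinsker}
\Gamma(r,\varsigma)\,n^{-\frac{2k}{2k+1}}
=\frac{k}{k+1}\,\frac{\varsigma\,\Omega_n(r,\varsigma)}{n}\,,\qquad
\Omega_n(r,\varsigma):=\Bigl(\frac{A_k\,r\,n}{\varsigma}\Bigr)^{\frac1{2k+1}}\,.
\end{equation}

\begin{theorem}\label{Th.upper}
Under $\bH_1)$ and \eqref{bounded},
\begin{equation}\label{upper}
\limsup_{n\to\infty}\,n^{\frac{2k}{2k+1}}\sup_{S\in W^k_r}
\frac{\cR_n(\wh S_*,S)}{\gamma_k(S)}\le1\,,
\end{equation}
and the same holds for $\cT_n$.
\end{theorem}

\begin{theorem}\label{Th.lower}
Under $\bH_2)$--$\bH_4)$, with $g_0>0$ on $[0,1]$,
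\begin{equation}\label{lower}
\liminf_{n\to\infty}\,n^{\frac{2k}{2k+1}}\inf_{\wh S}\sup_{S\in W^k_r}
\frac{\cR_n(\wh S,S)}{\gamma_k(S)}\ge1\,,
\end{equation}
where the infimum is over all estimators. The same holds for $\cT_n$.
\end{theorem}

Together with Remark~\ref{Re.bounded}, these give the efficiency theorem of [GP] under
its original conditions.

\begin{cor}
Under $\bH_1)$--$\bH_4)$, the sequences in \eqref{upper} and \eqref{lower} converge to
$1$, for both risks.
\end{cor}

\begin{remark}\label{Re.hyp}
Theorems~\ref{Th.upper} and~\ref{Th.lower} are Theorems 4.2 and 4.3 of [GP], with the
tacit hypotheses written out.

The bound \eqref{bounded} is not listed in Theorem 4.2 of [GP]. However, $\sigma_*$ is used
there in the proof of Theorem 5.1, and the bound is assumption (2.2) for the oracle
inequality in Galtchouk, Pergamenshchikov, 2009a. It cannot simply be omitted:
Appendix~\ref{A.counter} shows that \eqref{upper} can fail under $\bH_1)$ alone.

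The positivity of $g_0$ is a part of $\bH_1)$, which the proof of the lower bound in [GP]
invokes through its Theorem 6.1. Without any positivity, $\gamma_k$ could vanish identically.
\end{remark}

\section{Upper bound}\label{sec:Up}

Two facts are needed besides the oracle inequality. The first accounts for all
discretization errors. Let $\overline\theta_j=\int_0^1S\phi_j\rd x$. Parseval's identity
gives, for $S\in W^k_r$,
\begin{equation}\label{ellipse}
\sum_{j\ge2}(2\pi[j/2])^{2\nu}\,\overline\theta_j^{\,2}\le r\,,\qquad 1\le\nu\le k\,.
\end{equation}

\begin{lemma}\label{Le.discr}
If $S\in W^k_r$, then $\sum_{j\le n}(\theta_j-\overline\theta_j)^2\le r/n$. Moreover, for
every $f$ in the span of $\phi_1,\dots,\phi_n$,
$$
\max\bigl(\|f-S\|,\|Tf-S\|\bigr)\le\|f-S\|_n+2\sqrt{r/n}\,.
$$
\end{lemma}

The second fact is Pinsker's computation of the linear risk.

\begin{prop}\label{Pr.weights}
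Under $\bH_1)$, uniformly in $S\in W^k_r$,
$$
\min_{\lambda\in\Lambda}R(\lambda)\le(1+o(1))\,\gamma_k(S)\,n^{-\frac{2k}{2k+1}}\,.
$$
\end{prop}

The proofs are in Appendix~\ref{A.discr} and Section~\ref{P.weights}. Now $\rho\to0$, the
sequence $l_n^*\,\#\Lambda$ is slow, and $\gamma_k(S)\ge\Gamma(r,g_*)>0$. So
\eqref{oracle} and Proposition~\ref{Pr.weights} give \eqref{upper}. By
Lemma~\ref{Le.discr} and the Minkowski inequality,
$\sqrt{\cT_n}\le\sqrt{\cR_n}+2\sqrt{r/n}$ for $\wh S_*$ and for $T\wh S_*$. This proves
Theorem~\ref{Th.upper}.

\section{Lower bound}\label{sec:Lo}

In this section the hypotheses of Theorem~\ref{Th.lower} hold and the noise is standard
gaussian.

\subsection{A parametric lower bound with a cutoff}

Let $z\mapsto S_z$ be a linear map from $\bbr^d$ to $\mathcal C[0,1]$. Let
$U\subset\bbr^d$ be a compact convex set on which all $g(x_i,S_z)$ are positive, and let
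$\chi:\bbr^d\to[0,1]$ be a Lipschitz function vanishing outside $U$. Draw a vector
$\vartheta$ with independent $\mathcal N(0,\tau_j)$ coordinates, $\tau_j>0$, and then draw
$Y$ from \eqref{model} with $S=S_\vartheta$. We write $\wt\E$ for the joint expectation and
$\partial_v$ for the derivative in $z$ along a vector $v$.

\begin{lemma}\label{Le.trees}
For every estimator $\wh S$, every $x\in[0,1]$ and every $v\ne0$,
$$
\wt\E\,\one_U(\vartheta)\bigl(\wh S(x)-S_\vartheta(x)\bigr)^2\ge
\left(\frac{S_v(x)\,\E\chi(\vartheta)}{\sqrt{F+B+I}+\|\partial_v\chi\|_\infty}\right)^2,
$$
where
$$
F=\sup_{z\in U}\sum_{i=1}^n\frac{S_v^2(x_i)}{g^2(x_i,S_z)}\,,\qquad
B=\sup_{z\in U}\sum_{i=1}^n\frac{\bigl(\bL_{x_i,S_z}(S_v)\bigr)^2}{2g^4(x_i,S_z)}\,,\qquad
I=\sum_j\frac{v_j^2}{\tau_j}\,.
$$
\end{lemma}

This weighted van Trees inequality is proved in Appendix~\ref{A.trees}.

\subsection{Parametric family and prior distribution}\label{subsec:family}

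Fix $0<a<1$. Choose a trigonometric polynomial $w$ with $0<w<g_0$ on $[0,1]$ and
$\|w\|^2>a\,\varsigma(0)$. To obtain one, lower $g_0$ near an endpoint to make it a
continuous positive periodic function, multiply by a constant slightly below $1$, and
approximate uniformly. By $\bH_4)$ there is $\delta>0$ such that
\begin{equation}\label{near0}
g(\cdot,S)\ge w\quad\mbox{and}\quad a\,\varsigma(S)\le\|w\|^2
\qquad\mbox{whenever}\quad\|S\|_\infty\le\delta\,.
\end{equation}
In the proof of the lower bound, constants $C$ and terms $o(1)$ may depend on $k$, $r$,
$g$, $a$ and $w$, but not on the point $x$ or on the estimator.

Let $N=[\Omega_n(ar,\|w\|^2)/2]$, so that $N^{2k+1}\asymp n$. For $2\le j\le 2N-1$ put
$$
\mu_j=1-\Bigl(\frac{[j/2]}{N}\Bigr)^k,\qquad \tau_j=\frac{\mu_j}{n(1-\mu_j)}\,.
$$
With sums over this range of $j$, define
$$
f_z=\sum_jz_j\phi_j\,,\qquad S_z=w\,f_z\,,\qquad M=\sum_j\mu_j\sim\frac{k}{k+1}\,2N\,.
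$$
For $U$ we take the closed unit ball of the norm
$$
\kappa(z)=r^{-1/2}\,\|S_z\|_{(k)}+N^{1/4}\,\|S_z\|_\infty\,.
$$
If $z\in U$, then $S_z\in W^k_r$ and $\|S_z\|_\infty\le N^{-1/4}$. Thus \eqref{near0}
applies to all these functions once $n$ is large.

\begin{prop}\label{Pr.prior}
As $n\to\infty$, $\kappa(\vartheta)\to\sqrt a$ in probability.
\end{prop}

The proof, in Appendix~\ref{A.prior}, is a computation of a mean and a variance. We take
the cutoff
$$
\chi(z)=\min\Bigl(1,\ \frac{2\,(1-\kappa(z))_+}{1-\sqrt a}\Bigr)\,.
$$
Proposition~\ref{Pr.prior} and the triangle inequality for $\kappa$ give
\begin{equation}\label{cutoff}
\E\chi(\vartheta)\to1\,,\qquad \|\partial_v\chi\|_\infty\le C\kappa(v)\,.
\end{equation}

\subsection{Bayes risk}

Fix $x\in[0,1]$, let $n$ be large, and apply Lemma~\ref{Le.trees} with
$v_j=\mu_j\phi_j(x)$. Then
$$
f_v(u)=2\sum_{m=1}^{N-1}\mu_{2m}\cos2\pi m(u-x)
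$$
is the Pinsker kernel centered at $x$. Since $\mu_{2m}=\mu_{2m+1}$ and
$\phi_{2m}^2+\phi_{2m+1}^2=2$,
$$
S_v(x)=w(x)M\,,\qquad \|f_v\|_n^2=\|f_v\|^2=\sum_j\mu_j^2\,,\qquad
I=n\sum_j\mu_j(1-\mu_j)\,.
$$
By \eqref{near0} we have $F\le n\|f_v\|_n^2$, and therefore
\begin{equation}\label{FI}
F+I\le n\sum_j\mu_j^2+n\sum_j\mu_j(1-\mu_j)=nM\,.
\end{equation}

The other two terms are of smaller order. As the $\mu_j$ are nonincreasing, summation by
parts gives $|f_v(u)|\le2\min\bigl(N,|\sin\pi(u-x)|^{-1}\bigr)$, whence
$|f_v|_1\le C\ln N$. For $z\in U$ we have $\|S_z\|_\infty\le N^{-1/4}$ and
$g(\cdot,S_z)\ge\min w>0$. So $\bH_3)$ yields
\begin{equation}\label{B}
B\le Cn\bigl(N^{-1/2}\|f_v\|^2+|f_v|_1^2\bigr)\le Cn\bigl(\sqrt N+\ln^2N\bigr)=o(nM)\,.
\end{equation}
The Leibniz rule and Parseval's identity give $\|S_v\|_{(k)}\le CN^k\|f_v\|$. Hence
\begin{equation}\label{kappa}
\kappa(v)\le C\bigl(N^{k+1/2}+N^{5/4}\bigr)\le C\sqrt n=o\bigl(\sqrt{nM}\bigr)\,.
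\end{equation}
Inserting \eqref{cutoff}--\eqref{kappa} into Lemma~\ref{Le.trees}, we obtain, uniformly in
$x$ and $\wh S$,
\begin{equation}\label{pointwise}
\wt\E\,\one_U(\vartheta)\bigl(\wh S(x)-S_\vartheta(x)\bigr)^2
\ge(1-o(1))\,\frac{w^2(x)\,M}{n}\,.
\end{equation}
It remains to average over $x$, which is done in Section~\ref{P.lower}.

\section{Conclusions}\label{sec:Cn}

The argument gives two things beyond the original statements. First, \eqref{oracle} allows
$\rho=0$. Thus the penalty in \eqref{cost} is not needed for efficiency, and any
nonnegative sequence $\rho\to0$ will do. Second, \eqref{pointwise} bounds the Bayes error
at each point by a multiple of the local noise variance. This explains why the constant
involves $\int g^2$, and it treats the two risks at once.

\section{Proofs}\label{sec:Pr}

\subsection{Proof of Theorem~\ref{Th.oracle}}

Fix $p\in\cP_n$. Constants $C$ depend only on $r$, $g_*$ and $\sigma_*$. For
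$u,v\in\bbr^n$ put
$$
X(u)=\sum_{j=1}^nu_j\eta_j\,,\qquad Q(v)=\sum_{j=1}^nv_j\Bigl(\eta_j^2-\frac sn\Bigr)\,.
$$

\emph{Moments.} We claim that, for all $u$ and all nonnegative monotone $v$,
\begin{equation}\label{moments}
\E X^2(u)\le\sigma_*\,\frac{|u|^2}{n}\,,\qquad
\E Q^2(v)\le(l_n^*+1)\,\sigma_*^2\,\frac{|v|^2}{n^2}\,.
\end{equation}
The first bound follows from
$\E X^2(u)=n^{-2}\sum_i\sigma_i^2\bigl(\sum_ju_j\phi_j(x_i)\bigr)^2$ and orthonormality.
For the second, write $\sum_jv_j\eta_j^2=\sum_{i,l}q_{il}\xi_i\xi_l$ with
$q_{il}=n^{-2}\sigma_i\sigma_l\sum_jv_j\phi_j(x_i)\phi_j(x_l)$. By independence and
orthonormality,
$$
\Var Q(v)=\sum_iq_{ii}^2(\E\xi_i^4-1)+2\sum_{i\ne l}q_{il}^2
\le l_n^*\sum_{i,l}q_{il}^2\le l_n^*\sigma_*^2\,\frac{|v|^2}{n^2}\,.
$$
Monotonicity gives, for every $x$,
\begin{equation}\label{telescope}
\Bigl|\sum_{j=1}^nv_j\bigl(\phi_j^2(x)-1\bigr)\Bigr|
=\Bigl|\sum_{m=1}^{(n-1)/2}(v_{2m}-v_{2m+1})\cos4\pi mx\Bigr|\le\max_jv_j\,.
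\end{equation}
So $\E Q(v)=n^{-2}\sum_i\sigma_i^2\sum_jv_j(\phi_j^2(x_i)-1)$ is at most $\sigma_*|v|/n$
in absolute value. This proves \eqref{moments}.

Next, with $v_j=\one_{\{j>l_n\}}$,
$$
\wh\varsigma_n-s=|v\theta|^2+2X(v\theta)+Q(v)-s\,l_n/n\,.
$$
By \eqref{ellipse} and Lemma~\ref{Le.discr},
$|v\theta|\le\sqrt r/(\pi l_n)+\sqrt{r/n}\le Cn^{-1/3}$. Therefore \eqref{moments} gives
\begin{equation}\label{variance}
\E(\wh\varsigma_n-s)^2\le Cl_n^*/n\,.
\end{equation}

\emph{Comparison.} Substituting $\wh\theta=\theta+\eta$ in the loss and in \eqref{cost},
we get
\begin{align}
\|\wh S_\lambda-S\|_n^2&=R(\lambda)+\Delta_1(\lambda)\,,\label{id1}\\
J_n(\lambda)+|\theta|^2+2X(\theta)&=R(\lambda)+\rho\,\frac sn\,|\lambda|^2
+\Delta_2(\lambda)\,,\label{id2}
\end{align}
where
\begin{align*}
\Delta_1(\lambda)&=Q(\lambda^2)-2X\bigl(\lambda(1-\lambda)\theta\bigr)\,,\\
\Delta_2(\lambda)&=2X\bigl((1-\lambda)^2\theta\bigr)-Q(2\lambda-\lambda^2)
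+\frac{\wh\varsigma_n-s}{n}\sum_j(2\lambda_j+\rho\lambda_j^2)\,.
\end{align*}
In $\Delta_1$ and $\Delta_2$ the arguments of $X$ have squared norm at most $R(\lambda)$.
The arguments of $Q$ are nonnegative and nonincreasing, with norm at most $2|\lambda|$. The
last sum is at most $3\sqrt n\,|\lambda|$. Since $|\lambda|^2\le nR(\lambda)/g_*$, the
bounds \eqref{moments} and \eqref{variance} show that
$\E(\Delta_1^2(\lambda)+\Delta_2^2(\lambda))\le Cl_n^*R(\lambda)/n$. Bounding a maximum by
a sum, we find that
$$
Z:=\max_{\lambda\in\Lambda}\frac{|\Delta_1(\lambda)|+|\Delta_2(\lambda)|}{\sqrt{R(\lambda)}}
\qquad\mbox{satisfies}\qquad \E Z^2\le C\,\frac{l_n^*\,\#\Lambda}{n}\,.
$$
(If $R(\lambda)=0$, then $\lambda=\theta=0$, the numerator vanishes, and we read the ratio
as $0$.)

Put $\wh b=\sqrt{R(\wh\lambda)}$ and $b=\sqrt{(1+\rho)\min_\Lambda R}$. Compare
\eqref{id2} at $\wh\lambda$ and at a minimizer of $R$. Since $\wh\lambda$ minimizes $J_n$,
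we get $\wh b^2-Z\wh b\le b^2+Zb$, and so $\wh b\le b+Z$. By \eqref{id1},
$$
\|\wh S_*-S\|_n\le\bigl(\wh b^2+Z\wh b\bigr)^{1/2}\le\wh b+Z\le b+2Z\,.
$$
The Minkowski inequality now gives \eqref{oracle}. \qed

\subsection{Proof of Proposition~\ref{Pr.weights}}\label{P.weights}

By $\bH_1)$, the number $\varsigma=\varsigma(S)$ stays in a compact subset of $(0,\infty)$,
and $s\to\varsigma$ uniformly. All estimates below are therefore uniform in $S$. For large
$n$ we may take in \eqref{weights} $\beta=k$ and a grid point $t$ with
$|t-r/\varsigma|\le\ve$. Then $\omega\sim\Omega_n(r,\varsigma)$ and $\ve\omega\to\infty$.

We have $1-\lambda_j\le(j/\omega)^k$ for all $j$, and $1-\lambda_j=0$ for
$j\le[\ve\omega]$. So \eqref{ellipse} and Lemma~\ref{Le.discr} give
$$
|(1-\lambda)\theta|\le(1+o(1))\sqrt r\,(\pi\omega)^{-k}+\sqrt{r/n}
=(1+o(1))\sqrt r\,(\pi\omega)^{-k}\,.
$$
By the definition of $A_k$,
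$$
\frac{r}{(\pi\omega)^{2k}}\sim\frac{\varsigma\omega}{n}\,\frac{k}{(k+1)(2k+1)}\,,
$$
and a Riemann sum gives
$$
\frac sn\,|\lambda|^2\sim\frac{\varsigma\omega}{n}\int_0^1(1-u^k)^2\rd u
=\frac{\varsigma\omega}{n}\,\frac{2k^2}{(k+1)(2k+1)}\,.
$$
The right-hand sides add up to $\frac{k}{k+1}\,\varsigma\omega/n$, and \eqref{pinsker}
completes the proof. \qed

\subsection{Proof of Theorem~\ref{Th.lower}}\label{P.lower}

Average \eqref{pointwise} over the design points, or integrate it over $[0,1]$. Since
$\|w\|_n=\|w\|$ for large $n$, both $\sup_{z\in U}\cR_n(\wh S,S_z)$ and
$\sup_{z\in U}\cT_n(\wh S,S_z)$ are at least
$$
(1-o(1))\,\frac{\|w\|^2M}{n}=(1+o(1))\,\Gamma(ar,\|w\|^2)\,n^{-\frac{2k}{2k+1}}\,,
$$
uniformly in $\wh S$. The equality follows from the choice of $N$ and \eqref{pinsker}. For
$z\in U$ we have $S_z\in W^k_r$, and \eqref{near0} gives
$$
\Gamma(ar,\|w\|^2)\ge\Gamma\bigl(ar,a\,\varsigma(S_z)\bigr)=a\,\gamma_k(S_z)>0\,.
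$$
So the lower limit in \eqref{lower} is at least $a$, for both risks. Let $a\to1$. \qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{Le.discr}}\label{A.discr}

Let $P=\sum_{j\le n}\overline\theta_j\phi_j$. By the Cauchy--Schwarz inequality and
\eqref{ellipse},
$$
\|S-P\|_\infty^2\le2\Bigl(\sum_{j>n}|\overline\theta_j|\Bigr)^2
\le2r\sum_{j>n}(2\pi[j/2])^{-2}\le r/n\,.
$$
The first claim follows, because
$\sum_{j\le n}(\theta_j-\overline\theta_j)^2=\|S-P\|_n^2$. The bound for $\|f-S\|$ follows
from $\|f-P\|=\|f-P\|_n$ and two triangle inequalities. Finally, $\|Tf-TS\|=\|f-S\|_n$ and
$\|TS-S\|\le\|S'\|/\sqrt n$. \qed

\subsection{Proof of Lemma~\ref{Le.trees}}\label{A.trees}

For $z\in U$ let $\Phi(y,z)$ be the joint density of $(Y,\vartheta)$. By $\bH_2)$ and
$\bH_3)$, the function $z\mapsto g^2(x_i,S_z)$ is differentiable with bounded derivative on
$U$. Hence it is Lipschitz there, and by compactness it is bounded away from zero. So for
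each $y$ the function $\chi\,\Phi(y,\cdot)$, extended by zero, is Lipschitz with compact
support. Since $\partial_vS_z(x)=S_v(x)$ and $\wh S(x)$ does not depend on $z$, integration
by parts gives
\begin{equation}\label{parts}
S_v(x)\int_U\chi\,\Phi\rd z
=\int_U\bigl(\wh S(x)-S_z(x)\bigr)\,(\chi\,\ell+\partial_v\chi)\,\Phi\rd z\,.
\end{equation}
Here, with $\xi_i=(y_i-S_z(x_i))/g(x_i,S_z)$,
$$
\ell=\partial_v\ln\Phi=\sum_{i=1}^n\left(\xi_i\,\frac{S_v(x_i)}{g(x_i,S_z)}
+(\xi_i^2-1)\,\frac{\bL_{x_i,S_z}(S_v)}{2g^2(x_i,S_z)}\right)
-\sum_j\frac{v_jz_j}{\tau_j}\,.
$$
Given $\vartheta=z\in U$, the variables $\xi_i$ and $\xi_i^2-1$ are centered and
uncorrelated, with variances $1$ and $2$. So the first sum is conditionally centered, with
variance at most $F+B$. The second sum has second moment $I$ under the prior. Thus
$\wt\E\,\one_U(\vartheta)\,\ell^2\le F+B+I$. Now integrate \eqref{parts} over $y$, and apply
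the Cauchy--Schwarz and Minkowski inequalities to the right-hand side. \qed

\subsection{Proof of Proposition~\ref{Pr.prior}}\label{A.prior}

Write $f=f_\vartheta$, $m=[j/2]$ and
$b_j=(2\pi m)^{2k}\tau_j=(2\pi)^{2k}m^k(N^k-m^k)/n$. Then $b_j\le C/N$, and
$$
\sum_jb_j\sim\frac{(2N)^{2k+1}\pi^{2k}}{n}\int_0^1u^k(1-u^k)\rd u
=\frac{(2N)^{2k+1}}{A_k\,n}\to\frac{ar}{\|w\|^2}\,.
$$
The centered gaussian process $f^{(k)}$ has covariance
$K(x,u)=\sum_jb_j\phi_j(x)\phi_j(u)$, and $K(x,x)=\sum_jb_j$ for every $x$. Hence
$\E\|wf^{(k)}\|^2\to ar$, and
$$
\Var\|wf^{(k)}\|^2=2\iint w^2(x)w^2(u)K^2(x,u)\rd x\rd u\le C\sum_jb_j^2\le C/N\,.
$$
So $\|wf^{(k)}\|\to\sqrt{ar}$ in probability. For $0\le\nu<k$,
$$
\E\|f^{(\nu)}\|_\infty\le\sum_j(2\pi m)^\nu\sqrt{2\tau_j}
\le\sum_j\frac{\sqrt{2b_j}}{2\pi m}\le C\,\frac{\ln N}{\sqrt N}\,.
$$
By the Leibniz rule, $\kappa(\vartheta)$ differs from $r^{-1/2}\|wf^{(k)}\|$ by at most
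$CN^{1/4}\sum_{\nu<k}\|f^{(\nu)}\|_\infty$, which tends to zero in mean. \qed

\subsection{An example with unbounded scales}\label{A.counter}

This example supports Remark~\ref{Re.hyp} and is not used in the proofs. Let
$g^2(x,S)=x^{-0.99}$ for $x>0$, and $g(0,S)=1$. Condition $\bH_1)$ holds. We show that
$\cR_n(\wh S_*,0)\ge n^{-3/4}$ for large $n$, so that \eqref{upper} fails for every
$k\ge2$.

Take $S=0$. For $i=1,2$ put $h_i=n^{0.505}/\sigma_i\asymp n^{0.01}$. Let $\xi_i$ be
symmetric, with $|\xi_i|=h_i$ with probability $h_i^{-4}$, and
$|\xi_i|=(1+h_i^{-2})^{-1/2}$ otherwise. Then $\E\xi_i^2=1$ and $\E\xi_i^4\le2$. Let the
other errors be standard gaussian. We condition on the event $y_1=y_2=n^{0.505}$, whose
probability is of order $n^{-0.08}$.

Put $e_n=n^{-0.99}$ and $d_n=n^{0.334}$. Since
$\omega\le\overline\omega+(n/\ve)^{1/3}$, all weights in $\Lambda$ vanish for $j>d_n$ when
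$n$ is large. For $j\le d_n$, the first two observations contribute
$\sqrt{e_n}\,(2\phi_j(0)+O(d_n/n))$ to $\wh\theta_j$. The others contribute a centered
variable with variance $O(1/n)$. Consequently
$$
\E\sum_{j\le d_n}\bigl|\wh\theta_j^2-4e_n\phi_j^2(0)\bigr|
\le Cd_n\sqrt{e_n/n}=o(e_nn^{1/3})\,,
$$
and $\wh\varsigma_n=\|Y\|_n^2-\sum_{j\le l_n}\wh\theta_j^2=2ne_n+O_P(1)$. Using
\eqref{telescope} at $x=0$, we get, uniformly on $\Lambda$,
\begin{align*}
\|\wh S_\lambda\|_n^2/e_n&=4|\lambda|^2+o_P(n^{1/3})\,,\\
J_n(\lambda)/e_n&=(4+2\rho)|\lambda|^2-4\sum_j\lambda_j+o_P(n^{1/3})\,.
\end{align*}
For $\beta=1$ and $t\to1$, the last expression is $(-2/3+o_P(1))(A_1n)^{1/3}$. Hence, for
some $c>0$, $\sum_j\wh\lambda_j\ge cn^{1/3}$ with conditional probability tending to one.
Every weight \eqref{weights} satisfies $\sum_j\lambda_j\le\omega$, and $\lambda_j\ge1/2$
for $j\le\omega/2$. So on the same event $|\wh\lambda|^2\ge c'n^{1/3}$ with $c'>0$. Removing
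the conditioning, we obtain, for some $c''>0$ and all large $n$,
$$
\cR_n(\wh S_*,0)\ge c''\,n^{-0.08}\,e_n\,n^{1/3}\ge n^{-3/4}\,.
$$

\begin{thebibliography}{99}

\bibitem{An} Andrews, D.W.K. (1991) Asymptotic optimality of generalized $C_L$,
cross-validation, and generalized cross-validation in regression with heteroskedastic
errors. \emph{J. Econometrics} \textbf{47}, 359--377.

\bibitem{BeLe} Belitser, E.N. and Levit, B.Y. (1995) On minimax filtering over ellipsoids.
\emph{Math. Methods Statist.} \textbf{4}, 259--273.

\bibitem{BMZ} Bobrovsky, B.Z., Mayer-Wolf, E. and Zakai, M. (1987) Some classes of global
Cram\'er--Rao bounds. \emph{Ann. Statist.} \textbf{15}, 1421--1438.

\bibitem{CGPT} Cavalier, L., Golubev, G.K., Picard, D. and Tsybakov, A.B. (2002) Oracle
inequalities for inverse problems. \emph{Ann. Statist.} \textbf{30}, 843--874.

\bibitem{EfPi} Efromovich, S. and Pinsker, M. (1996) Sharp-optimal and adaptive estimation
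for heteroscedastic nonparametric regression. \emph{Statistica Sinica} \textbf{6},
925--942.

\bibitem{GP08} Galtchouk, L. and Pergamenshchikov, S. (2008) Adaptive asymptotically
efficient estimation in heteroscedastic nonparametric regression via model selection.
arXiv:0810.1173. Cited as [GP].

\bibitem{GP09a} Galtchouk, L. and Pergamenshchikov, S. (2009a) Sharp non-asymptotic oracle
inequalities for nonparametric heteroscedastic regression models.
\emph{J. Nonparametr. Stat.} \textbf{21}, no.~1. arXiv:1002.1538.

\bibitem{GP09b} Galtchouk, L. and Pergamenshchikov, S. (2009b) Adaptive asymptotically
efficient estimation in heteroscedastic nonparametric regression.
\emph{J. Korean Statist. Soc.} \textbf{38}. arXiv:1002.1537.

\bibitem{GiLe} Gill, R.D. and Levit, B.Y. (1995) Applications of the van Trees inequality:
a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} \textbf{1}, 59--79.

\bibitem{Kn} Kneip, A. (1994) Ordered linear smoothers. \emph{Ann. Statist.} \textbf{22},
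835--866.

\bibitem{Li} Li, K.-C. (1986) Asymptotic optimality of $C_L$ and generalized
cross-validation in ridge regression with application to spline smoothing.
\emph{Ann. Statist.} \textbf{14}, 1101--1112.

\bibitem{Nu} Nussbaum, M. (1985) Spline smoothing in regression models and asymptotic
efficiency in $L_2$. \emph{Ann. Statist.} \textbf{13}, 984--997.

\bibitem{Pi} Pinsker, M.S. (1980) Optimal filtering of square integrable signals in
Gaussian white noise. \emph{Problems Inform. Transmission} \textbf{16}, 120--133.

\bibitem{Yo} Young, E.H. (2026) The augmented van Trees inequality. arXiv:2603.04686.

\end{thebibliography}

\end{document}
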